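\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title[Global $F$-regularity and binomial recurrences]{Global $F$-regularity of varieties attached to binomial recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth projective varieties attached to $T$-systems and to recurrences of Somos type. They have big anticanonical divisor and are globally $F$-split in every positive characteristic. Under a non-resonance condition, we determine which of them are of Fano type, and we prove that the others are not globally $F$-regular in any characteristic. This answers a question of Schwede and Smith for these varieties. We also obtain a four-dimensional upper cluster algebra that is non-Noetherian over every field.
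\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety over an algebraically closed field. In positive characteristic, global $F$-regularity implies Fano type, and global $F$-splitting implies Calabi--Yau type \cite{SS}. The boundaries obtained in this way depend on the characteristic, and this leads to the following question.

\begin{ques}[{\cite[Question 7.1]{SS}}]\label{SSq}
Suppose that the characteristic is zero. If $X$ is of globally $F$-regular type, is it of Fano type? If $X$ is of dense globally $F$-split type, is it of Calabi--Yau type?
\end{ques}

Both answers are affirmative for surfaces \cite{GT} (see also \cite{Oka}) and for Mori dream spaces \cite{GOST}. The first is also affirmative for smooth threefolds with nef anticanonical divisor \cite{CKT}. Yoshikawa \cite{Yos19} used the surface case to show that a surface with an int-amplified endomorphism is of Calabi--Yau type, and he has since extended this conclusion to $\Q$-Gorenstein varieties of any dimension \cite{Yos26}. He also proved in \cite{Yos19} that a klt surface with such an endomorphism is of Fano type exactly when its smooth locus has finite \'etale fundamental group.

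Here we consider birational self-maps in place of endomorphisms, namely the maps defined by recurrences
\begin{equation}\label{rec}
x_{i,t}\,x_{i,t+n}=\prod_{j\in I}\prod_{l=1}^{n-1}x_{j,t+l}^{a_{ijl}}
+c_{i,t}\prod_{j\in I}\prod_{l=1}^{n-1}x_{j,t+l}^{b_{ijl}}
\qquad(i\in I,\ t\in\Z).
\end{equation}
We work with \emph{admissible systems} (Definition \ref{adm}). They include $T$-systems, where $n=2$, and recurrences of Somos type, where $I$ is a point. An admissible system has a smooth projective model $X$ of dimension $n|I|$ and two invariants $\mu_A$ and $\mu_B$. These are the spectral radii of the matrices $(\sum_l a_{ijl})$ and $(\sum_l b_{ijl})$. If $I$ is a point, they are simply the degrees of the two monomials.

\begin{thm}[\textup{Theorem \ref{main'}}]\label{main}
Let $X$ be a model of an admissible system. Then $-K_X$ is big and $X$ is of Calabi--Yau type. In positive characteristic, $X$ is globally $F$-split. Moreover:
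\begin{enumerate}
\item If $\min\{\mu_A,\mu_B\}<2$ and the characteristic is zero, then $X$ is of Fano type.
\item If $\min\{\mu_A,\mu_B\}\geq2$, then $X$ is not of Fano type and its anticanonical ring is not finitely generated. In positive characteristic, $X$ is not globally $F$-regular.
\end{enumerate}
\end{thm}

The varieties in (2) are not Mori dream spaces, so \cite{GOST} does not apply to them. Since (2) holds at every prime and for every choice of coefficients, we obtain the following.

\begin{cor}[\textup{Corollary \ref{SScor'}}]\label{SScor}
For a model $X$ of an admissible system in characteristic zero, the following are equivalent:
\begin{enumerate}
\item $X$ is of Fano type;
\item $X$ is of globally $F$-regular type;
\item the anticanonical ring of $X$ is finitely generated;
\item $\min\{\mu_A,\mu_B\}<2$.
\end{enumerate}
\end{cor}

The proof also has a purely algebraic consequence.

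\begin{thm}[\textup{Theorem \ref{somos'}}]\label{somos}
For every $b\geq 3$, the upper cluster algebra of the four-vertex quiver that produces the recurrence
\[
x_t\,x_{t+4}=x_{t+1}x_{t+3}+x_{t+2}^{\,b}
\]
is non-Noetherian over every field.
\end{thm}

Upper cluster algebras that are not finitely generated were constructed by Speyer \cite{Spe} and by Gross, Hacking and Keel \cite{GHK}, using generic or principal coefficients. Theorem \ref{somos} involves no coefficients, and it holds over finite fields. Benito, Muller, Rajchgot and Smith \cite{BMRS} showed that upper cluster algebras are $F$-split, that locally acyclic ones are strongly $F$-regular, and that $F$-regularity can fail in general.

Our results fall short of settling Question \ref{SSq} for arbitrary varieties. We also do not treat resonant systems, such as the classical Somos-4 recurrence (see Remark \ref{resonant}).

We now outline the proof of Theorem \ref{main}. The model carries an anticanonical divisor $D$ whose lc places are monomial valuations. Whether $X$ is of Fano type depends on whether each such valuation takes a negative value on some regular function on $X\setminus D$. In case (1), the functions $x_{i,t}$ already suffice. In case (2), we single out a valuation $v$ and a sequence of valuations $u_t$ converging to $v$, such that $u_t$ gives equal weight to the two monomials of \eqref{rec} at time $t$. For a fixed regular function $f$, the initial form at $u_t$ is eventually independent of $t$. This forces the coefficients of a certain rational power series to be eventually nonnegative, and Pringsheim's theorem then gives $v(f)\geq0$. The characteristic plays no role in this argument.

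The paper is arranged as follows. \S2 collects definitions and quoted results. In \S3 we introduce admissible systems and construct their models. \S4 contains the study of monomial valuations. In \S5 we prove the results stated above.

\vspace{15pt}
{\bf Notation and Terminology.}
\begin{itemize}
\item The base field $k$ is algebraically closed and of arbitrary characteristic, unless stated otherwise.
\item $a(E,X,\Delta)$ is the log discrepancy of a prime divisor $E$ over $X$.
\item A valuation $\nu$ on $k(y_1,\dots,y_d)$, trivial on $k$, is \emph{monomial} in $y_1,\dots,y_d$ if $\nu(\sum a_\omega y^\omega)=\min_{a_\omega\neq0}\nu(y^\omega)$ for every nonzero Laurent polynomial. Its values lie in $\R$, or in $\R^2$ with the lexicographic order.
\item For such $\nu$, the \emph{initial form} $\ini_\nu f$ of a nonzero Laurent polynomial $f$ is the sum of its terms of least value. We extend $\ini_\nu$ multiplicatively to nonzero rational functions.
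\end{itemize}

\section{Preliminaries}

\subsection{Varieties of Fano type and Calabi--Yau type}

\begin{defn}
Let $X$ be a normal projective variety.
\begin{enumerate}
\item $X$ is of \emph{Fano type} if it carries a $\Q$-divisor $\Delta\geq0$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.
\item $X$ is of \emph{Calabi--Yau type} if it carries a $\Q$-divisor $\Delta\geq0$ with $(X,\Delta)$ lc and $K_X+\Delta\sim_\Q0$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Corollary 1.3.2]{BCHM}}]\label{bchm}
In characteristic zero, a smooth projective variety of Fano type is a Mori dream space. In particular, its anticanonical ring is finitely generated.
\end{thm}

\subsection{Globally $F$-regular and $F$-split varieties}

\begin{defn}[{\cite[Definition 3.1]{SS}}]
Let $X$ be a normal projective variety in characteristic $p>0$. It is \emph{globally $F$-split} if $\mathcal O_X\to F_*\mathcal O_X$ has an $\mathcal O_X$-linear retraction. It is \emph{globally $F$-regular} if, for each effective divisor $E$, the map $\mathcal O_X\to F^e_*\mathcal O_X(E)$ has one for some $e>0$.

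A normal projective variety in characteristic zero is of \emph{globally $F$-regular type} if it can be spread out over a finitely generated $\Z$-algebra so that all geometric fibers over closed points are globally $F$-regular.
\end{defn}

\begin{thm}[{\cite[Theorems 1.1 and 5.1]{SS}}]\label{ss}
A globally $F$-regular projective variety is of Fano type. A variety of Fano type in characteristic zero is of globally $F$-regular type.
\end{thm}

\subsection{Power series}

We use Pringsheim's theorem \cite[Theorem IV.6]{FS}: if a power series with nonnegative coefficients has radius of convergence $0<\rho<\infty$, then it is singular at $\rho$.

\begin{lem}\label{pring}
Let $h,\chi\in\R[T]$ and $\lambda>0$, and suppose that $\chi>0$ on $[0,\lambda)$. If all but finitely many Taylor coefficients of $h/\chi$ at $0$ are nonnegative, then $h/\chi$ is bounded below on $[0,\lambda)$.
\end{lem}

\begin{proof}
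After subtracting a polynomial, all coefficients are nonnegative. There is no singularity on $[0,\lambda)$, so the radius of convergence is at least $\lambda$. Hence the new function is nonnegative on $[0,\lambda)$.
\end{proof}

\section{Binomial recurrences and their models}

Fix a nonempty finite set $I$, an integer $n\geq2$, and nonnegative integers $a_{ijl},b_{ijl}$ for $i,j\in I$ and $1\leq l\leq n-1$. Put $d=n|I|$ and
\[
A(T)=\Big(\sum_l a_{ijl}T^l\Big)_{i,j},\qquad B(T)=\Big(\sum_l b_{ijl}T^l\Big)_{i,j}.
\]
Fix also $c_{i,t}\in k^\times$ satisfying
\begin{equation}\label{coef}
c_{i,t}\,c_{i,t+n}=\prod_{j,l}c_{j,t+l}^{a_{ijl}}.
\end{equation}
The values $c_{i,t}$ with $0\leq t<n$ are arbitrary, and the others are Laurent monomials in them.

\begin{defn}\label{adm}
These data form an \emph{admissible system} if the following hold.
\begin{enumerate}
\item[(A1)] $a_{ijl}b_{ijl}=0$ for all $i,j,l$. Also $a_{ijl}\neq0$ if and only if $a_{j,i,n-l}\neq0$, and likewise for $b$.
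\item[(A2)] $A(T)B(T)=B(T)A(T)$.
\item[(A3)] The integer vectors $(a_{ijl}-b_{ijl})_{j,l}$, for $i\in I$, are primitive and pairwise non-proportional.
\item[(A4)] Either $n=2$, or $a_{ijl}+b_{ijl}>0$ for all $i,j,l$.
\item[(A5)] There are $q=(q_i)\in\R_{>0}^I$ and $\alpha,\beta\in\R[T]$ such that $A(T)q=\alpha(T)q$ and $B(T)q=\beta(T)q$. The polynomials
\[
\chi_A=1+T^n-\alpha(T),\qquad \chi_B=1+T^n-\beta(T)
\]
have no common positive root.
\end{enumerate}
We put $\mu_A=\alpha(1)$ and $\mu_B=\beta(1)$.
\end{defn}

Since $q$ is positive, $\alpha$ and $\beta$ have nonnegative coefficients. For $\lambda>0$, the numbers $\alpha(\lambda)$ and $\beta(\lambda)$ are the spectral radii of $A(\lambda)$ and $B(\lambda)$.

\begin{eg}\label{examples}
\begin{enumerate}
\item Let $n=2$, so that $A(T)=TA$ and $B(T)=TB$ for commuting matrices $A,B$. Then \eqref{rec} is a $T$-system; the symmetric case is studied in \cite{GP}. If $A+B$ is irreducible, its Perron vector is an eigenvector of both matrices. Then (A5) holds unless $\mu_A=\mu_B\geq2$. The case $A=2\cdot\mathrm{id}$ gives $Q$-systems, for instance
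\[
x_tx_{t+2}=x_{t+1}^2+y_{t+1}^3,\qquad y_ty_{t+2}=y_{t+1}^2+x_{t+1}^3.
\]
\item If $I$ is a point, then (A2) and the existence of $q$ are automatic. Such recurrences appear in \cite{FZ,FM,ACH}. The basic example is the generalized Somos-4 recurrence $x_tx_{t+4}=x_{t+1}^ax_{t+3}^{c}+x_{t+2}^b$.
\end{enumerate}
\end{eg}

From now on we fix an admissible system. Let $K$ be the field of rational functions in the $d$ variables $x_{i,t}$ with $0\leq t<n$. Define $x_{i,t}\in K$ for all $t\in\Z$ by \eqref{rec}, which we write as
\[
x_{i,t}\,x_{i,t+n}=P_{i,t}=M_{i,t}+N_{i,t},
\]
where $N_{i,t}$ includes the coefficient $c_{i,t}$.

For each $t$, the elements $x_{i,s}$ with $t\leq s<t+n$ generate $K$, so they are algebraically independent. We call them the \emph{$t$-th chart}. Let $L_t$ be their Laurent polynomial ring, and put
\[
\T_t=\Spec L_t,\qquad R=\bigcap_{t\in\Z}L_t.
\]
By (A3), for fixed $t$ the $P_{i,t}$ are pairwise non-associate prime elements of $L_t$, and also of $L_{t+1}$. They involve only the variables common to these two charts. Hence the form
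\[
\Omega=\bigwedge_{i\in I,\ t\leq s<t+n}\dlog x_{i,s}
\]
is independent of $t$ up to sign.

The next lemma is the standard computation behind the Laurent phenomenon (cf.\ \cite{FZ}). We give it in a form valid in every characteristic.

\begin{lem}\label{confine}
The prime divisors $\{P_{i,t-n}=0\}\subset\T_{t-n}$ and $\{P_{i,t}=0\}\subset\T_{t+1}$ define the same valuation $w_{i,t}$ of $K$. Moreover:
\begin{enumerate}
\item $w_{i,t}(x_{i,t})=1$, and $w_{i,t}(x_{j,s})=0$ if $(j,s)\neq(i,t)$ and $|s-t|\leq n$.
\item In each chart containing $x_{i,t}$, some primitive Laurent monomial in the other variables has constant residue at $w_{i,t}$. Its exponent depends only on $A(T)$ and $B(T)$, and the constant is, up to sign, a Laurent monomial in the coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $t=0$. Let $w$ be the valuation of the first divisor. The words ``unit'' and ``residue'', and the symbol $\equiv$, refer to $w$. We have $w(\Omega)=0$ and $w(x_{i,0})=1$. All other $x_{j,s}$ with $-n\leq s\leq0$ are units.

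We show by induction on $l$ that $x_{j,l}$ is a unit for $1\leq l\leq n-1$. If $a_{ijl}+b_{ijl}>0$, then by (A1) exactly one monomial of $P_{j,l-n}$ involves $x_{i,0}$. Therefore
\begin{equation}\label{residue}
x_{j,l}\,x_{j,l-n}\equiv
\begin{cases}
N_{j,l-n}&\text{if }a_{ijl}\neq0,\\
M_{j,l-n}&\text{if }b_{ijl}\neq0,
\end{cases}
\end{equation}
and the right-hand side is a unit. Otherwise $n=2$ by (A4), and $P_{j,-1}$ is a nonzero polynomial in the $x_{h,0}$ with $h\neq i$. The residues of these elements $x_{h,0}=P_{h,-2}/x_{h,-2}$ are algebraically independent. So $P_{j,-1}$ is again a unit.

By \eqref{residue},
\[
M_{i,0}M_{i,-n}\equiv\prod_{j,l}N_{j,l-n}^{a_{ijl}},\qquad
N_{i,0}N_{i,-n}\equiv c_{i,0}c_{i,-n}\prod_{j,l}M_{j,l-n}^{b_{ijl}}.
\]
The exponents of $x_{h,s}$ on the two right-hand sides are the coefficients of $T^{s+n}$ in $(AB)_{ih}$ and in $(BA)_{ih}$. So the right-hand sides agree, by (A2) and \eqref{coef}. Since $M_{i,-n}\equiv-N_{i,-n}$, we obtain $w(P_{i,0})\geq1$.

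Put $y=N_{i,0}/M_{i,0}$. By (A3), $\Omega$ is a wedge of logarithmic differentials, one of which is
\[
\dlog y=\frac{1+y}{y}\,\dlog(1+y).
\]
A wedge of logarithmic differentials has at most a simple pole along a prime divisor. Thus $0=w(\Omega)\geq w(P_{i,0})-1$. It follows that $w(P_{i,0})=1$, and so $x_{i,n}$ is a unit.

Let $\T'$ be the torus obtained from the $0$-th chart by replacing $x_{i,0}$ with $x_{i,n}$. Its coordinates are units, so $\T_{-n}\dashrightarrow\T'$ is defined at the generic point of our divisor. The form $\Omega$ generates the canonical sheaf of both tori. Hence this birational map is \'etale at that point, and therefore a local isomorphism. So $w$ is the valuation of $\{P_{i,0}=0\}\subset\T'$. The $P_{j,0}$ with $j\neq i$ are units along this divisor, so we may replace $\T'$ by $\T_1$. This proves the first assertion and (1).

For (2), the relations $P_{i,-n}\equiv0$ and $P_{i,0}\equiv0$ give the required monomials in the charts $1-n$ and $0$. If $n=2$, no other chart contains $x_{i,0}$. If $n>2$, then \eqref{residue} holds for all $j,l$. So the residues of the variables other than $x_{i,0}$ in consecutive charts are related by an invertible monomial substitution.
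\end{proof}

Let $\Sigma_t$ consist of the valuations of the prime divisors of $\T_t$, together with the $w_{i,s}$ for $t\leq s<t+n$.

\begin{cor}\label{laurent}
The set $\Sigma=\Sigma_t$ is independent of $t$, and
\[
R=\{f\in K\mid w(f)\geq0\text{ for all }w\in\Sigma\}.
\]
Every $x_{i,t}$ belongs to $R$.
\end{cor}

\begin{proof}
The tori $\T_t$ and $\T_{t+1}$ share the open set where $\prod_iP_{i,t}\neq0$. The remaining divisors are the $w_{i,t+n}$ in $\T_t$ and the $w_{i,t}$ in $\T_{t+1}$. So $\Sigma_t=\Sigma_{t+1}$. Each element of $\Sigma$ is a divisor on some $\T_t$, which gives the description of $R$. Finally, $x_{i,t}$ has nonnegative value on $\Sigma_t$ by Lemma \ref{confine}.
\end{proof}

We now construct the model as a blow-up of a toric variety, following \cite{GHK}. Write $y_1,\dots,y_d$ for the variables of the $0$-th chart, and $w_1,\dots,w_d$ for the corresponding valuations from Lemma \ref{confine}. Let $e_1,\dots,e_d$ be the basis of the cocharacter lattice dual to these variables. Lemma \ref{confine}(2) gives primitive exponents $m_r$ and constants $\gamma_r\in k^\times$ such that $\langle m_r,e_r\rangle=0$ and $w_r(y^{m_r}-\gamma_r)>0$.

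By subdividing any projective fan, we obtain a smooth projective fan with the following properties:
\begin{itemize}
\item each $e_r$ spans a ray;
\item no cone contains two of the $e_r$;
\item no $m_r$ changes sign on any cone.
\end{itemize}
Let $Y\supset\T_0$ be the associated toric variety, $D_Y$ its boundary, and $D_r$ the component given by $e_r$. Each $y^{m_r}$ defines a toric morphism $Y\to\mathbb P^1$, which is a product over $\mathbb G_m$. Hence
\[
Z_r=D_r\cap\{y^{m_r}=\gamma_r\}
\]
is smooth and irreducible of codimension two. It has simple normal crossings with $D_Y$ and contains no torus orbit. The $Z_r$ are pairwise disjoint.

\begin{defn}
A \emph{model} of the system is the blow-up $\pi\colon X\to Y$ along $\bigcup_rZ_r$, for any such fan. We denote by $D$ the strict transform of $D_Y$.
\end{defn}

\begin{prop}\label{model}
The divisor $D$ is simple normal crossing, and
\[
K_X+D=\pi^*(K_Y+D_Y),\qquad \dv(\Omega)=-D,\qquad R=H^0(X\setminus D,\mathcal O_X).
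\]
The divisor $-K_X$ is big, and $X$ is of Calabi--Yau type. In positive characteristic, $X$ is globally $F$-split.
\end{prop}

\begin{proof}
The normal crossing property and the first two formulas follow from the construction. They show that $(X,D)$ is lc with $K_X+D\sim0$.

The center of $w_r$ on $Y$ lies in $Z_r$, and its log discrepancy over $Y$ is
\[
1+w_r(\Omega)+w_r(D_Y)=2.
\]
If $E_r$ is the exceptional divisor over $Z_r$, this number also equals $a(w_r,X,0)+w_r(E_r)$. Both summands are positive integers, so $a(w_r,X,0)=1$. As $X$ is smooth, $w_r$ is a divisor on $X$, and thus $w_r=\ord_{E_r}$. So the prime divisors of $X\setminus D$ are exactly the elements of $\Sigma$, and Corollary \ref{laurent} gives the third formula. In particular $y_1,\dots,y_d\in H^0(X,mD)$ for large $m$, so $D\sim-K_X$ is big.

In characteristic $p$, consider the splitting of $\T_0$ that sends $y^\omega$ to $y^{\omega/p}$ if $p$ divides $\omega$, and to $0$ otherwise. It corresponds to the section $\Omega^{1-p}$ of $\omega_{\T_0}^{1-p}$. The divisor of this section on $X$ is $(p-1)D\geq0$, so the splitting extends to $X$ (cf.\ \cite{BMRS}).
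\end{proof}

\begin{rmk}\label{reduction}
The fan does not depend on $k$ or on the coefficients. The construction therefore works over the ring generated by the $c_{i,t}^{\pm1}$ with $0\leq t<n$, and it commutes with base change. So a model in characteristic zero can be spread out in such a way that every geometric fiber is a model of an admissible system with the same $A(T)$ and $B(T)$.
\end{rmk}

\section{Monomial valuations on the models}

\begin{lem}\label{monomial}
A valuation $\nu$ that is monomial in one chart is monomial in every chart. It satisfies
\[
\nu(x_{i,t})+\nu(x_{i,t+n})=\min\{\nu(M_{i,t}),\nu(N_{i,t})\}.
\]
\end{lem}

\begin{proof}
Suppose that $\nu$ is monomial in the $t$-th chart. Write $f\in L_{t+1}$ as
\[
f=\sum_{e\in\Z^I}f_e\prod_ix_{i,t+n}^{e_i}=\sum_{e\in\Z^I}f_e\prod_iP_{i,t}^{e_i}\,x_{i,t}^{-e_i},
\]
where the $f_e$ are Laurent polynomials in the variables common to the two charts. The second expression shows that $\nu(f)$ is the least of the values of the summands. So $\nu$ is monomial in the chart $t+1$. The chart $t-1$ is treated in the same way. The formula holds because $M_{i,t}$ and $N_{i,t}$ are distinct monomials.
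\end{proof}

We identify $\R^d$ with the set of real monomial valuations, using the $0$-th chart. Its primitive integral points are the lc places of the toric pair $(Y,D_Y)$, and hence of $(X,D)$.

\begin{lem}\label{criterion}
Consider the following condition:
\begin{itemize}
\item[$(*)$] for every nonzero $v\in\R^d$ there is $f\in R$ with $v(f)<0$.
\end{itemize}
If $X$ is of Fano type, then $(*)$ holds. In characteristic zero, the converse is true.
\end{lem}

\begin{proof}
Let $(X,\Delta)$ be klt with $-(K_X+\Delta)$ ample. The center of $v\in\R^d$ on $Y$ is the generic point of a torus orbit, and $\pi$ is an isomorphism over that point. On an affine toric chart, each component of $\pi_*\Delta$ is defined by a polynomial. So $v\mapsto v(D)-v(\Delta)$ is piecewise linear, with rational slopes on finitely many rational cones. At a primitive integral point its value is the log discrepancy for $(X,\Delta)$, which is positive. Hence it is positive at every $v\neq0$.

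Given $v\neq0$, choose an effective $H\sim_\Q-(K_X+\Delta)$ whose support does not contain the center of $v$. For some $m>0$ and $f\in K$ we have $m(\Delta+H-D)=\dv(f)$. Then $f\in R$ and $v(f)=m(v(\Delta)-v(D))<0$.

Conversely, assume $(*)$ in characteristic zero. By compactness of the unit sphere, finitely many functions suffice for all $v$. A general linear combination $f$ of them satisfies $v(f)<0$ for every $v\neq0$. For small rational $\varepsilon>0$, the divisor $\Delta=D+\varepsilon\dv(f)$ is effective, and
\[
a(E,X,\Delta)=a(E,X,D)-\varepsilon\ord_E(f).
\]
This is positive if $E$ is an lc place of $(X,D)$. For small $\varepsilon$, it is also positive for the other divisors on a fixed log resolution of $D$ and $\dv(f)$. So $(X,\Delta)$ is klt and $K_X+\Delta\sim_\Q0$.

Since $\Delta$ is big, we can write $\Delta\sim_\Q H+G$ with $H$ ample and $G\geq0$. For small rational $\delta>0$, the pair $(X,(1-\delta)\Delta+\delta G)$ is klt, and its anti-log canonical divisor is $\Q$-linearly equivalent to $\delta H$.
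\end{proof}

\subsection{The case $\min\{\mu_A,\mu_B\}<2$}

The inequality used below is related to the subadditive labelings of \cite{GP}.

\begin{prop}\label{finite}
If $\min\{\mu_A,\mu_B\}<2$, then for every nonzero $v\in\R^d$ there is $(i,t)$ with $v(x_{i,t})<0$.
\end{prop}

\begin{proof}
The argument is symmetric in $A$ and $B$, so assume that $\mu_B<2$. We first show that
\begin{equation}\label{subcrit}
\beta(\lambda)<1+\lambda^n\qquad\text{for all }\lambda>0.
\end{equation}
Form a multigraph on $I$ with one edge for each two-element set $\{(i,j,l),(j,i,n-l)\}$ such that $b_{ijl}\neq0$. A cycle, including a loop or a double edge, would force $B(1)$ to have spectral radius at least $2$. So the graph is a forest. Hence there are real numbers $s_i$ such that $l-n/2=s_i-s_j$ whenever $b_{ijl}\neq0$; for the triples $(i,i,n/2)$ this is automatic. Thus $B(\lambda)$ is conjugate to $\lambda^{n/2}B(1)$, and $\beta(\lambda)<2\lambda^{n/2}\leq1+\lambda^n$.

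Let $C$ be the cone of nonnegative families $(v_{i,t})_{i\in I,\,t\in\Z}$ satisfying
\[
v_{i,t}+v_{i,t+n}\leq\sum_{j,l}b_{ijl}\,v_{j,t+l}.
\]
By Lemma \ref{monomial}, it suffices to show that $C=0$. On $C$, each coordinate is bounded by a constant multiple of $\sigma=\sum_i\sum_{0\leq t<n}v_{i,t}$. So if $C\neq0$, then $C\cap\{\sigma=1\}$ is a nonempty convex set, compact in the product topology. The shift in $t$, followed by rescaling, is a continuous self-map of this set.

By the Schauder--Tychonoff theorem this map has a fixed point, which has the form $v_{i,t}=\lambda^tq'_i$ with $\lambda>0$. The vector $q'$ is nonnegative and nonzero, and $B(\lambda)q'\geq(1+\lambda^n)q'$. So the spectral radius $\beta(\lambda)$ is at least $1+\lambda^n$, contradicting \eqref{subcrit}.
\end{proof}

\subsection{The case $\min\{\mu_A,\mu_B\}\geq2$}

The following proposition is the main step of the paper.

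\begin{prop}\label{key}
Suppose that $\mu_A\geq2$ and $\mu_B\geq2$.
\begin{enumerate}
\item There is a nonzero $v\in\R^d$ such that $v(f)\geq0$ for all $f\in R$.
\item No subring of $R$ containing all the $x_{i,t}$ is Noetherian.
\end{enumerate}
\end{prop}

\begin{proof}
We use only (A3), (A5) and the fact that both terms of $P_{i,t}$ have nonzero coefficients. So we may interchange $(A,M)$ with $(B,N)$. We may also reverse time, which replaces the roots of $\chi_A$ and $\chi_B$ by their inverses.

\medskip
\noindent\emph{Step 1: choice of a root.}
We have $\chi_A(0)=1$, $\chi_A(1)\leq0$, and $\chi_A(T)>0$ for large $T$. By Descartes' rule of signs, $\chi_A$ has exactly two positive roots, counted with multiplicity, say $\lambda_A\leq1\leq\lambda'_A$. The same holds for $\chi_B$. By (A5), we may arrange that $\lambda_B<\lambda_A$.

Suppose that $\lambda_A=1<\lambda_A'$. Then $\chi_B(1)<0$, so $\lambda_B'>1$ as well. After reversing time, both smaller roots are less than $1$. Relabelling again if necessary, and writing $\lambda=\lambda_A$ and $\lambda'=\lambda_A'$, we are therefore in one of two cases:
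\[
\text{(a)}\ \ \lambda<1;\qquad\qquad\text{(b)}\ \ \lambda=\lambda'=1.
\]
In both cases $\lambda_B<\lambda\leq1$ and $\chi_B(\lambda)\neq0$. Hence
\[
\delta:=\beta(\lambda)-\alpha(\lambda)=-\chi_B(\lambda)>0.
\]

\medskip
\noindent\emph{Step 2: a sequence of valuations.}
For $s\geq0$, define Laurent monomials $\xi_{i,s}\in L_0$, with nonzero coefficients, by
\begin{equation}\label{xi}
\xi_{i,s}=x_{i,s}\quad(0\leq s<n),\qquad \xi_{i,s}\,\xi_{i,s+n}=M_{i,s}(\xi).
\end{equation}
Here $M_{i,s}(\xi)$ is obtained from $M_{i,s}$ by substituting $\xi$ for $x$. For each $t\geq0$, the exponents of the $\xi_{i,s}$ with $t\leq s<t+n$ form a basis of $\Z^d$.

In case (a), put $\delta'=\beta(\lambda')-\alpha(\lambda')$, which is nonzero by (A5). Define $v,z\in\R^d$ by
\[
v(\xi_{i,s})=q_i\lambda^s,\qquad
z(\xi_{i,s})=
\begin{cases}
\operatorname{sgn}(\delta')\,q_i\lambda'^{\,s}&\text{in case (a)},\\
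q_is&\text{in case (b)},
\end{cases}
\]
for $0\leq s<n$. These formulas then hold for all $s\geq0$ by \eqref{xi}, because $\lambda$ and $\lambda'$ are roots of $\chi_A$, and $1$ is a double root in case (b).

Put $\eta_{i,s}=N_{i,s}(\xi)/M_{i,s}(\xi)$. Then
\begin{equation}\label{weights}
v(\eta_{i,s})=q_i\delta\lambda^s>0,\qquad z(\eta_{i,s})=r_s\,v(\eta_{i,s}),
\end{equation}
where
\[
r_s=\frac{|\delta'|}{\delta}\Big(\frac{\lambda'}{\lambda}\Big)^s\ \text{ in case (a)},\qquad
r_s=s+\frac1\delta\,\frac{d(\beta-\alpha)}{dT}(1)\ \text{ in case (b)}.
\]
In both cases $r_s$ is independent of $i$ and increases strictly to infinity. For large $t$, set
\[
u_t=v-r_t^{-1}z\in\R^d.
\]
By \eqref{weights}, $u_t(\eta_{i,s})>0$ for $0\leq s<t$, while $u_t(\eta_{i,t})=0$. Induction on $s$ now gives
\begin{equation}\label{initial}
\ini_{u_t}x_{i,s}=\xi_{i,s}\quad(0\leq s<t+n),\qquad
\ini_{u_t}P_{i,t}=M_{i,t}(\xi)\,(1+\eta_{i,t}).
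\end{equation}

\medskip
\noindent\emph{Step 3: positivity of exponents.}
Let $0\neq f\in R$. Let $\nu$ be the $\R^2$-valued monomial valuation with weights $(v,-z)$, and put $G=\ini_\nu f\in L_0$. Since $f$ has finitely many terms in $L_0$, we have $\ini_{u_t}f=G$ for all large $t$. Note that $G$ is homogeneous for the weight $v$.

Fix such a $t$, and express $G$ as a Laurent polynomial in the $\xi_{i,s}$ with $t\leq s<t+n$. We claim that no $\xi_{i,t}$ occurs in it with a negative exponent.

As $f\in L_t$, we can write
\[
f=\sum_{e\in\Z^I}f_e\prod_ix_{i,t}^{e_i},
\]
where the $f_e$ are Laurent polynomials in the $x_{j,s}$ with $t<s<t+n$. As $f\in L_{t+1}$, each $f_e\prod_iP_{i,t}^{e_i}$ is a Laurent polynomial in the same variables. The $P_{i,t}$ are pairwise coprime, so $P_{i,t}$ divides $f_e$ whenever $e_i<0$.

By \eqref{initial}, $G$ is the sum of the expressions $(\ini_{u_t}f_e)\prod_i\xi_{i,t}^{e_i}$ of least $u_t$-value. There is no cancellation between different $e$. So each $\ini_{u_t}f_e$ that occurs is $v$-homogeneous. If $e_i<0$, it is divisible by $1+\eta_{i,t}$, which is not $v$-homogeneous by \eqref{weights}. This is impossible, because every factor of a nonzero homogeneous Laurent polynomial is homogeneous. The claim follows.

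\medskip
\noindent\emph{Step 4: proof of (1).}
Fix one monomial of $G$. For each $t\geq0$, write it, up to a constant, as $\prod_i\prod_{t\leq s<t+n}\xi_{i,s}^{\,\omega_t(i,s)}$. Put
\[
h_t(T)=\sum_{i}\sum_{t\leq s<t+n}q_i\,\omega_t(i,s)\,T^s,\qquad
\kappa_t=\sum_iq_i\,\omega_t(i,t).
\]
To pass from $t$ to $t+1$, we substitute $M_{i,t}(\xi)/\xi_{i,t+n}$ for $\xi_{i,t}$. Since $A(T)q=\alpha(T)q$, this gives
\[
h_{t+1}=h_t-\kappa_tT^t\chi_A.
\]
As $T^t$ divides $h_t$, we obtain the identity of formal power series
\[
\frac{h_0(T)}{\chi_A(T)}=\sum_{t\geq0}\kappa_tT^t.
\]
By Step 3, $\kappa_t\geq0$ for large $t$. Lemma \ref{pring} shows that $h_0/\chi_A$ is bounded below on $[0,\lambda)$. On this interval $\chi_A$ is positive, and it tends to $0$ at $\lambda$. Hence
\[
v(f)=h_0(\lambda)\geq0.
\]

\medskip
\noindent\emph{Step 5: proof of (2).}
Let $S\subset R$ be a subring containing all the $x_{i,t}$, and fix $i\in I$. Since $v(\eta_{j,s})>0$ for all $j$ and $s\geq0$, we have $\ini_vx_{i,t}=\xi_{i,t}$ for all $t\geq0$.

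In case (a), the values $v(x_{i,t})=q_i\lambda^t$ decrease strictly. By (1), the sets $\{f\in S\mid v(f)\geq v(x_{i,t})\}$ are ideals of $S$. They form a strictly increasing chain.

In case (b), we claim that $\nu\geq0$ on $R$. With the notation of Step 4, we have $\nu(f)=(h_0(1),-h_0'(1))$ and $h_0(1)\geq0$. If $h_0(1)=0$ and $h_0'(1)>0$, then $h_0/\chi_A$ tends to $-\infty$ as $T$ increases to $1$, because $\chi_A$ has a double root there. This was excluded in Step 4, so the claim holds. The values $\nu(x_{i,t})=(q_i,-q_it)$ decrease strictly, and we conclude as in case (a).
\end{proof}

\section{Proofs of the main results}

\begin{thm}[\textup{Theorem \ref{main}}]\label{main'}
Let $X$ be a model of an admissible system. Then $-K_X$ is big and $X$ is of Calabi--Yau type. In positive characteristic, $X$ is globally $F$-split. Moreover:
\begin{enumerate}
\item If $\min\{\mu_A,\mu_B\}<2$ and the characteristic is zero, then $X$ is of Fano type.
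\item If $\min\{\mu_A,\mu_B\}\geq2$, then $X$ is not of Fano type and its anticanonical ring is not finitely generated. In positive characteristic, $X$ is not globally $F$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertions are in Proposition \ref{model}. Since $x_{i,t}\in R$, (1) follows from Proposition \ref{finite} and Lemma \ref{criterion}.

In the situation of (2), condition $(*)$ fails by Proposition \ref{key}(1). So $X$ is not of Fano type, by Lemma \ref{criterion}. In positive characteristic it is then not globally $F$-regular, by Theorem \ref{ss}. Finally, the anticanonical ring $\bigoplus_{m\geq0}H^0(X,mD)$ surjects onto $R=\bigcup_{m\geq0}H^0(X,mD)$, and $R$ is not Noetherian by Proposition \ref{key}(2).
\end{proof}

\begin{cor}[\textup{Corollary \ref{SScor}}]\label{SScor'}
For a model $X$ of an admissible system in characteristic zero, the following are equivalent:
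\begin{enumerate}
\item $X$ is of Fano type;
\item $X$ is of globally $F$-regular type;
\item the anticanonical ring of $X$ is finitely generated;
\item $\min\{\mu_A,\mu_B\}<2$.
\end{enumerate}
They hold as soon as one of the reductions in Remark \ref{reduction} is globally $F$-regular.
\end{cor}

\begin{proof}
Theorem \ref{main'}(1) shows that (4) implies (1). Theorems \ref{ss} and \ref{bchm} show that (1) implies (2) and (3). Suppose that (4) fails. Theorem \ref{main'}(2), applied to $X$, shows that (3) fails. Applied to the reductions in Remark \ref{reduction}, it shows that none of them is globally $F$-regular.
\end{proof}

Recall that the upper cluster algebra of a quiver is the intersection of the Laurent polynomial rings of all its clusters, and that it contains every cluster variable \cite{BFZ}.

\begin{thm}[\textup{Theorem \ref{somos}}]\label{somos'}
For every $b\geq 3$, the upper cluster algebra of the four-vertex quiver that produces the recurrence $x_tx_{t+4}=x_{t+1}x_{t+3}+x_{t+2}^{\,b}$ is non-Noetherian over every field.
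\end{thm}

\begin{proof}
This is a period one quiver of Fordy and Marsh \cite{FM}, and each set $\{x_t,\dots,x_{t+3}\}$ is one of its clusters. Take $I$ to be a point, $n=4$, $A=T+T^3$, $B=bT^2$ and $c_t=1$. Conditions (A1)--(A4) are clear. We have
\[
\chi_A=(T-1)^2(T^2+T+1),\qquad\chi_B(1)=2-b\neq0,
\]
so (A5) holds, with $\mu_A=2$ and $\mu_B=b$. The upper cluster algebra over a field $k_0$ contains all the $x_t$, and it is a subring of the ring $R$ formed over the algebraic closure of $k_0$. So Proposition \ref{key}(2) applies.
\end{proof}

\begin{rmk}\label{resonant}
The absence of a common positive root in (A5) enters through the conditions $\delta\neq0$ and $\delta'\neq0$ in the proof of Proposition \ref{key}. If $\delta=0$, the binomials $P_{i,t}$ are homogeneous for $v$, and Step 3 gives no information. This happens for the classical Somos-4 recurrence, which is the case $b=2$ above, and for $T$-systems with $\mu_A=\mu_B\geq2$. We make no claim about these systems.
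\end{rmk}

\end{document}
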